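\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\into}{\hookrightarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A polynomial approach to quenched linear and higher-order response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Crimmins and Nakano on quenched linear and higher-order response for Markov operator cocycles. The spectral perturbation theory of Gou\"ezel, Keller and Liverani is replaced by Lagrange interpolation in the parameter and a finite Neumann sum. Only three of the Banach spaces in the scale are used, and the derivatives of the cocycle cancel out of the argument. The original statement omits a standard hypothesis on which its proof relies. We restore this hypothesis, show that the statement is false without it, and obtain every conclusion, with the full range of exponents.
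\end{abstract}

\section{Introduction}

This paper concerns the dependence of the statistics of a random dynamical system on a parameter. Let $\sigma$ be an invertible, ergodic transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$, and suppose that maps $T_{\epsilon,\omega}$ of a manifold are composed along the orbits of $\sigma$. Their Perron--Frobenius operators $A_\epsilon(\omega)$ form a cocycle, and equivariant families of measures are found by solving
\[
A_\epsilon(\omega)v_\epsilon(\omega)=v_\epsilon(\sigma\omega),\qquad \xi(v_\epsilon(\omega))=1,
\]
where $\xi$ denotes total mass. The quenched response problem asks for a Taylor expansion of $v_\epsilon$ at $\epsilon=0$ that is uniform in $\omega$. The obstacle is a loss of regularity: one works on a scale of Banach spaces $E_N\into\cdots\into E_0$, and each differentiation of $A_\epsilon$ in $\epsilon$ costs one step of the scale.

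For deterministic systems the usual remedy is the theory of Keller and Liverani \cite{KL} and Gou\"ezel and Liverani \cite[Section 8]{GL}, which expands the resolvent of $A_\epsilon$; see also \cite[Theorem 3.3]{G}, and \cite{S} for an implicit function approach. For random systems, Sedro and Rugh \cite{SR} treated expanding maps by cone contraction. Dragi\v cevi\'c and Sedro \cite{DS} gave a direct proof of linear response when the cocycle is power bounded on the weak space. More recent work on linear response allows expansion on average \cite{DGS}, sequential systems \cite{GaLu}, or a base map depending on $\epsilon$ \cite{DH}.

The result that interests us holds at every order and is due to Crimmins and Nakano \cite[Theorem 3.6]{CN}. Informally it reads as follows; Theorem \ref{thm:main} is the precise version.

\begin{theoremA}
Suppose that the unperturbed cocycle mixes exponentially fast, and that the perturbed cocycles satisfy a Lasota--Yorke inequality and have a Taylor expansion of order $N$ along the scale, all uniformly in $\omega$. Then for small $\epsilon$ the perturbed cocycle is mixing and has a unique normalised equivariant family $v_\epsilon$. This family has a Taylor expansion in $L^\infty(\Omega,E_0)$ with remainder $O(\abs{\epsilon}^{N-1+\eta})$, for an explicit range of $\eta>0$.
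\end{theoremA}

The proof in \cite{CN} lifts the cocycle to a single operator, applies the Gou\"ezel--Keller--Liverani Theorem, and integrates the resulting expansion over a contour. The stability of mixing is quoted from earlier work. Since the derivatives of the cocycle need not be measurable, that proof also requires spaces of non-measurable functions, two density lemmas, and a last step that recovers measurability.

We keep the lift and dispense with the rest. To study $v_\epsilon$ for $\abs\epsilon\le\tau$, we replace $A_\epsilon$ by its Lagrange interpolant on an interval whose length $t$ is somewhat larger than $\tau$. The interpolant is a linear combination of $N$ members of the original family. It is therefore measurable, it preserves $\xi$, and it \emph{loses no regularity}: it is within $O(\tau/t)$ of $A_0$ in the operator norm of $E_N$. A finite Neumann sum then gives a polynomial in $\epsilon$ that approximates $v_\epsilon$, and comparing these polynomials over dyadic values of $\tau$ gives the expansion.

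Several ingredients are known. The lift appears in \cite{N,DS,CN}. Lemma \ref{lem:mixing} extends an argument of \cite[Section 3.1]{DS} to cocycles that may grow on the weak space, Lemma \ref{lem:weak} is the splitting device of \cite{KL}, and Lemma \ref{lem:campanato} is a pointwise form of Campanato's criterion \cite{C}. Replacing a finitely smooth object by an analytic one at each scale is familiar from KAM theory \cite{Z}. Our contribution is to use interpolation in the parameter in place of the resolvent expansion. All the lemmas are proved below.

One correction to the statement is unavoidable. The hypotheses printed in \cite{CN}\footnote{Statements and numbering from \cite{CN} refer to the arXiv version of May 2021.} do not say that the Lasota--Yorke rate is less than $1$, nor, when $N\ge2$, that $A_\epsilon\to A_0$ from $E_1$ to $E_0$. Both are standing assumptions in \cite{KL}, both are needed for the stability of mixing quoted in \cite{CN}, and the theorem is false if either is left out. We restore them as condition (KL) and assume nothing further.

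Section \ref{sec:prelim} fixes notation and proves the criterion for a Taylor expansion. Section \ref{sec:main} states and proves the theorem. Section \ref{sec:examples} contains two examples concerning the hypotheses, which the proof does not use.

\section{Preliminaries}\label{sec:prelim}

The following conventions are in force throughout.
\begin{enumerate}
\item $C$ denotes a constant that may change from line to line. It may depend on the data and on the exponents $\eta,\theta$ below, but never on $\epsilon$, $\omega$, the number of iterates, or the scales $t,\tau$.
\item $L(X,Y)$ is the space of bounded operators between Banach spaces, $L(X)=L(X,X)$, and $X\into Y$ indicates a continuous inclusion.
\item $(\Omega,\mathcal F,\mathbb P)$ is a Lebesgue space, and $\sigma$ is an invertible, ergodic, measure-preserving map of it. An essential supremum is the infimum of the suprema over sets of full measure, so it is defined for non-measurable functions too.
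\end{enumerate}

\subsection{Operator cocycles and their lifts}\label{ss:lifts}

An \emph{operator cocycle} $(A,\sigma)$ on a separable Banach space $X$ is given by a map $A:\Omega\to L(X)$ such that $\omega\mapsto A(\omega)x$ is measurable for each $x\in X$. We write $A^{(n)}(\omega)=A(\sigma^{n-1}\omega)\cdots A(\omega)$. For non-zero $\xi\in X^*$, the cocycle is \emph{$\xi$-Markov} if $\xi\circ A(\omega)=\xi$ almost surely. It is \emph{$\xi$-mixing} if, in addition, there is $\rho<1$ with
\[
\esssup_\omega\norm{A^{(n)}(\omega)|_{\ker\xi}}\le C\rho^n\qquad(n\ge1).
\]
When $\esssup_\omega\norm{A(\omega)}<\infty$, the \emph{lift} of the cocycle is the operator on $L^\infty(\Omega,X)$ given by
\[
(\bA f)(\omega)=A(\sigma^{-1}\omega)f(\sigma^{-1}\omega).
\]
Here $\bA f$ is measurable because $f$ is a pointwise limit of simple functions.

We have $(\bA^nf)(\sigma^n\omega)=A^{(n)}(\omega)f(\omega)$, so norm inequalities for $A^{(n)}(\omega)x$ pass to $\bA^nf$. This remains true if the exceptional null set is allowed to depend on $x$, since it suffices to consider a countable dense set of vectors. Conversely, testing on constant functions with values in a countable dense subset of $\ker\xi$ gives
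\begin{equation}\label{eq:liftnorm}
\esssup_\omega\norm{A^{(n)}(\omega)|_{\ker\xi}}=\norm{\bA^n|_{L^\infty(\Omega,\ker\xi)}}.
\end{equation}

\subsection{Polynomial approximation}

For $n\ge1$ let $\ell_0,\dots,\ell_{n-1}$ be the Lagrange polynomials of the nodes $0,1/n,\dots,(n-1)/n$. If $P(\epsilon)=\sum_{k<n}a_k\epsilon^k$ has coefficients in a Banach space and $t>0$, then
\begin{equation}\label{eq:lagrange}
P(\epsilon)=\sum_{j=0}^{n-1}\ell_j(\epsilon/t)P(jt/n),
\qquad\text{and hence}\qquad
\norm{a_k}\le C_n\,t^{-k}\sup_{[0,t]}\norm{P}.
\end{equation}
In the next lemma the degree $d$ may be much larger than the exponent $s$.

\begin{lemma}\label{lem:campanato}
Let $X$ be a Banach space, $g:[-\epsilon_0,\epsilon_0]\to X$ a function, $d\ge 0$ an integer and $s>0$ a non-integer. Suppose that for each $\tau\in(0,\epsilon_0]$ some polynomial $P_\tau$ of degree at most $d$ satisfies $\norm{g-P_\tau}\le C\tau^s$ on $[-\tau,\tau]$. Then there is a polynomial $P$ of degree less than $s$ such that $\norm{g(\epsilon)-P(\epsilon)}\le C\abs\epsilon^s$ for all $\abs\epsilon\le\epsilon_0$.
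\end{lemma}

\begin{proof}
Put $\tau_m=2^{-m}\epsilon_0$ and write $P_{\tau_m}(\epsilon)=\sum_{k=0}^dc_{m,k}\epsilon^k$. The polynomials $P_{\tau_{m+1}}$ and $P_{\tau_m}$ differ by at most $C\tau_m^s$ on $[0,\tau_{m+1}]$, so \eqref{eq:lagrange} gives
\[
\norm{c_{m+1,k}-c_{m,k}}\le C\tau_m^{s-k}.
\]
Set $c_k=\lim_m c_{m,k}$ if $k<s$, and $c_k=0$ if $k>s$. Summing the geometric series, over the indices $\ge m$ in the first case and $<m$ in the second, we get $\norm{c_{m,k}-c_k}\le C\tau_m^{s-k}$ with $C$ independent of $m$. Thus $P(\epsilon)=\sum_kc_k\epsilon^k$ satisfies $\norm{g-P}\le C\tau_m^s$ on $[-\tau_m,\tau_m]$ for every $m$. For $\epsilon\ne0$ choose $m$ with $\tau_{m+1}<\abs\epsilon\le\tau_m$, and for $\epsilon=0$ let $m\to\infty$.
\end{proof}

\section{A polynomial approach to response for operator cocycles}\label{sec:main}

\subsection{Main result}

Let $N\ge1$, let $E_N\into\cdots\into E_0$ be Banach spaces, and let $(A_\epsilon,\sigma)$, $\abs\epsilon\le1$, be operator cocycles on $E_0$ that restrict to operator cocycles on each $E_j$. For an operator-valued function $B$ on $\Omega$ we abbreviate
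\[
\norm{B}_{i\to j}=\esssup_\omega\norm{B(\omega)}_{L(E_i,E_j)}.
\]
The hypotheses of \cite{CN} are as follows, for all $\abs\epsilon\le1$ and $n\ge1$.
\begin{itemize}
\item[(QR0)] $E_N$ is separable and dense in every $E_j$. For some non-zero $\xi\in E_0^*$, all the cocycles are $\xi$-Markov and $(A_0,\sigma)$ is $\xi$-mixing on $E_1$ and on $E_N$.
\item[(QR1)] $\norm{A_\epsilon}_{i\to i}\le C$ for $1\le i\le N$.
\item[(QR2)] $\norm{A_\epsilon^{(n)}}_{0\to0}\le CM^n$ for some constant $M>0$.
\item[(QR3)] For some constant $\alpha<M$ and all $x\in E_1$,
\[
\esssup_\omega\norm{A^{(n)}_\epsilon(\omega)x}_{E_1}\le C\alpha^n\norm{x}_{E_1}+CM^n\norm{x}_{E_0}.
\]
\item[(QR4)] $\norm{A_\epsilon-A_0}_{N\to N-1}\le C\abs\epsilon$.
\item[(QR5)] If $N\ge2$, there are operator-valued functions $Q_1,\dots,Q_{N-1}$, possibly non-measurable, with $\norm{Q_j}_{i\to i-j}\le C$ for $j\le i\le N$ and
\[
\Big\lVert A_\epsilon-A_0-\sum_{k=1}^{j-1}\epsilon^kQ_k\Big\rVert_{N\to N-j}\le C\abs\epsilon^j\qquad(2\le j\le N).
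\]
\end{itemize}
The condition to be restored is
\begin{itemize}
\item[(KL)] $0<\alpha<1$, and $\norm{A_\epsilon-A_0}_{1\to0}\to0$ as $\epsilon\to0$.
\end{itemize}
By density we can fix $e\in E_N$ with $\xi(e)=1$. Since $1=\xi(A_0^{(n)}(\omega)e)\le CM^n$ for all $n$, we have $M\ge1$. Therefore
\[
\eta_*:=\frac{\log(1/\alpha)}{\log(M/\alpha)}\in(0,1].
\]

\begin{theorem}\label{thm:main}
Assume \textnormal{(QR0)--(QR5)} and \textnormal{(KL)}. There is $\epsilon_0\in(0,1)$ such that the following hold for $\abs\epsilon\le\epsilon_0$.
\begin{enumerate}
\item The cocycle $(A_\epsilon,\sigma)$ is $\xi$-mixing on $E_1$, with constants independent of $\epsilon$.
\item Exactly one $v_\epsilon\in L^\infty(\Omega,E_1)$ satisfies $A_\epsilon(\omega)v_\epsilon(\omega)=v_\epsilon(\sigma\omega)$ and $\xi(v_\epsilon(\omega))=1$ almost surely. Moreover, $\esssup_\omega\norm{v_\epsilon(\omega)}_{E_1}\le C$.
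\item There are $v_0^{(1)},\dots,v_0^{(N-1)}\in L^\infty(\Omega,E_0)$, independent of $\epsilon$ and with $\xi(v_0^{(k)})=0$ almost surely, such that for every $\eta\in(0,\eta_*)$,
\[
\esssup_\omega\Big\lVert v_\epsilon(\omega)-v_0(\omega)-\sum_{k=1}^{N-1}\epsilon^kv_0^{(k)}(\omega)\Big\rVert_{E_0}\le C_\eta\abs\epsilon^{N-1+\eta}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Example \ref{ex:KL} shows that neither half of (KL) can be omitted. The first half is implicit in \cite{CN}, since the range of $\eta$ is empty when $\alpha\ge1$. The second half follows from (QR4) when $N=1$. We use it only in Lemma \ref{lem:mixing}, which is the stability of mixing quoted in \cite[Remark 3.9]{CN}. The applications in \cite[Section 4]{CN}, to random Anosov maps and random U(1) extensions, are unaffected by (KL). Their Lasota--Yorke rates are less than $1$, and the verification of (QR4) given there applies equally to the pair $E_1\into E_0$.
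\end{remark}

\subsection{The proof of Theorem \ref{thm:main}}

Let $\cE_j=L^\infty(\Omega,E_j)$, with norm $\norm\cdot_j$, and let $\cV_j\subset\cE_j$ be the closed subspace on which $\xi(f)=0$ almost surely. The lifts $\bA_\epsilon$ inherit the bounds (QR1)--(QR3) and (KL), as explained in Subsection \ref{ss:lifts}. By the Markov property,
\[
\bA_\epsilon\cV_j\subset\cV_j\qquad\text{and}\qquad(\bA_\epsilon-\bA_0)\cE_j\subset\cV_j.
\]
By (QR0) and \eqref{eq:liftnorm}, there is $\rho<1$ with $\norm{\bA_0^n}_{L(\cV_j)}\le C\rho^n$ for $j\in\{1,N\}$.

\begin{lemma}\label{lem:mixing}
There are $\epsilon_0,\kappa\in(0,1)$ such that $\norm{\bA_\epsilon^n}_{L(\cV_1)}\le C\kappa^n$ for all $\abs\epsilon\le\epsilon_0$ and $n\ge0$.
\end{lemma}

\begin{proof}
For each fixed $n$, (QR1), (QR2) and (KL) show that
\[
\bA_\epsilon^n-\bA_0^n=\sum_{i<n}\bA_\epsilon^{n-1-i}(\bA_\epsilon-\bA_0)\bA_0^i\longrightarrow0\quad\text{in }L(\cE_1,\cE_0)\text{ as }\epsilon\to0.
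\]
Fix $q\ge1$ for which the factor $C\alpha^q$ in (QR3) is at most $1/2$. For $f\in\cV_1$ and $k\ge0$ we then have
\[
\norm{\bA_\epsilon^{(k+1)q}f}_1\le\tfrac12\norm{\bA_\epsilon^{kq}f}_1+CM^q\Big(\norm{\bA_0^{kq}f}_0+\norm{(\bA_\epsilon^{kq}-\bA_0^{kq})f}_0\Big).
\]
The numbers $b_k=\limsup_{\epsilon\to0}\norm{\bA_\epsilon^{kq}}_{L(\cV_1)}$ are finite by (QR1), and the two displays give $b_{k+1}\le\frac12b_k+CM^q\rho^{kq}$. Hence $b_k\to0$. So we can choose $k\ge1$, and then $\epsilon_0$, such that $\norm{\bA_\epsilon^{kq}}_{L(\cV_1)}\le1/2$ for all $\abs\epsilon\le\epsilon_0$. Dividing $n$ by $kq$ and bounding the remaining iterates with (QR1) gives the claim with $\kappa=2^{-1/(kq)}$.
\end{proof}

Together with \eqref{eq:liftnorm}, this proves part 1. From now on $\abs\epsilon\le\epsilon_0$. The series
\[
\bR_\epsilon=\sum_{n\ge0}\bA_\epsilon^n
\]
inverts $1-\bA_\epsilon$ on $\cV_1$, with $\norm{\bR_\epsilon}_{L(\cV_1)}\le C$. For $\epsilon=0$ it also converges in $L(\cV_N)$.

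Regard $e$ as a constant function. The solutions sought in part 2 are the fixed points of $\bA_\epsilon$ of the form $e+h$ with $h\in\cV_1$, and the fixed point equation reads $(1-\bA_\epsilon)h=\bA_\epsilon e-e$. Its right side lies in $\cV_N$ and is bounded there uniformly in $\epsilon$. So the unique solution is
\[
v_\epsilon=e+\bR_\epsilon(\bA_\epsilon e-e).
\]
This proves part 2, and it also shows that $v_0\in\cE_N$.

For part 3 we need one more estimate on $\bR_\epsilon$.

\begin{lemma}\label{lem:weak}
Let $\theta\in(0,\eta_*)$. For all $t\in(0,1)$ and $f\in\cV_1$,
\[
\norm{\bR_\epsilon f}_0\le Ct^\theta\big(\norm f_1+t^{-1}\norm f_0\big).
\]
\end{lemma}

\begin{proof}
For $n\ge1$ write $\bR_\epsilon f=\sum_{i<n}\bA_\epsilon^if+\bR_\epsilon\bA_\epsilon^nf$. By (QR2), the bound for $\bR_\epsilon$ on $\cV_1$, and (QR3),
\[
\norm{\bR_\epsilon f}_0\le CnM^n\norm f_0+C\norm{\bA_\epsilon^nf}_1\le Cn\big(\alpha^n\norm f_1+M^n\norm f_0\big).
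\]
Take $n=\lceil\log(1/t)/\log(M/\alpha)\rceil$. Then $\alpha^n\le t^{\eta_*}$, $M^n\le Mt^{\eta_*-1}$ and $n\le Ct^{\theta-\eta_*}$.
\end{proof}

The Taylor hypotheses will be used only in the following form. The remainder $\Delta_\epsilon=A_\epsilon-A_0-\sum_{k=1}^{N-1}\epsilon^kQ_k$ satisfies
\begin{equation}\label{eq:remainder}
\norm{\Delta_{\epsilon}}_{N\to i}\le C\abs\epsilon^{N-i}\qquad(i=0,1;\ \abs\epsilon\le1).
\end{equation}
For $N=1$ this is (QR4) and (QR1). For $N\ge2$, the case $i=0$ is (QR5) with $j=N$. The case $i=1$ follows from $\norm{Q_{N-1}}_{N\to1}\le C$ and (QR5) with $j=N-1$, the latter being read as (QR4) when $N=2$.

\begin{proposition}\label{prop:poly}
Let $\eta\in(0,\eta_*)$. There is an integer $d$ such that, for every $\tau\in(0,\epsilon_0]$, some polynomial $P_\tau$ of degree at most $d$ with coefficients in $\cV_N$ satisfies
\[
\norm{v_\epsilon-v_0-P_\tau(\epsilon)}_0\le C\tau^{N-1+\eta}\qquad(\abs\epsilon\le\tau).
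\]
\end{proposition}

\begin{proof}
Fix $\theta\in(\eta,\eta_*)$, define $\gamma>0$ by $(1+\gamma)(N-1+\eta)=N-1+\theta$, and fix an integer $K\ge N/\gamma$. Given $\tau$, define $t\in(\tau,1)$ by $\tau=t^{1+\gamma}$, and let $\abs\epsilon\le\tau$. We interpolate $\bA_\epsilon-\bA_0$ at $N$ points of $[0,t]$:
\[
\bD_\epsilon=\sum_{j=0}^{N-1}\ell_j(\epsilon/t)\,(\bA_{jt/N}-\bA_0).
\]
This is a polynomial in $\epsilon$ of degree less than $N$, with coefficients in $L(\cE_N,\cV_N)$. The term $j=0$ vanishes, and $\ell_j(0)=0$ for $j\ge1$. So (QR1) gives
\begin{equation}\label{eq:small}
\norm{\bD_\epsilon}_{L(\cE_N)}\le C\abs\epsilon/t\le Ct^\gamma.
\end{equation}
By \eqref{eq:lagrange}, interpolation reproduces $\sum_{k=1}^{N-1}\epsilon^kQ_k$ exactly. Hence $\bA_\epsilon-\bA_0-\bD_\epsilon$ is the lift of $\Delta_\epsilon-\sum_j\ell_j(\epsilon/t)\Delta_{jt/N}$, and \eqref{eq:remainder} gives
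\begin{equation}\label{eq:close}
\norm{\bA_\epsilon-\bA_0-\bD_\epsilon}_{L(\cE_N,\cE_i)}\le Ct^{N-i}\qquad(i=0,1).
\end{equation}

Now set
\[
u_k=(\bR_0\bD_\epsilon)^kv_0,\qquad p=\sum_{k=0}^Ku_k,\qquad P_\tau(\epsilon)=p-v_0.
\]
Then $P_\tau$ has coefficients in $\cV_N$ and degree at most $d=K(N-1)$. By \eqref{eq:small} we have $\norm{u_k}_N\le Ct^{k\gamma}$ for $k\le K$, so $\norm p_N\le C$ and $\norm{\bD_\epsilon u_K}_N\le Ct^N$.

Since $(1-\bA_0)u_0=0$ and $(1-\bA_0)u_k=\bD_\epsilon u_{k-1}$ for $k\ge1$, we have $(1-\bA_0)p=\bD_\epsilon(p-u_K)$. Using $\bA_\epsilon v_\epsilon=v_\epsilon$, we obtain
\[
f:=(1-\bA_\epsilon)(v_\epsilon-p)=(\bA_\epsilon-\bA_0-\bD_\epsilon)p+\bD_\epsilon u_K.
\]
By \eqref{eq:close}, $\norm f_1\le Ct^{N-1}$ and $\norm f_0\le Ct^N$. As $v_\epsilon-p\in\cV_1$, we have $v_\epsilon-p=\bR_\epsilon f$, and Lemma \ref{lem:weak} yields
\[
\norm{v_\epsilon-p}_0\le Ct^{N-1+\theta}=C\tau^{N-1+\eta}.\qedhere
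\]
\end{proof}

To finish, apply Lemma \ref{lem:campanato} with $X=\cV_0$, $g(\epsilon)=v_\epsilon-v_0$ and $s=N-1+\eta\in(N-1,N)$. It gives a polynomial $P$ of degree at most $N-1$, with coefficients in $\cV_0$, such that
\[
\norm{v_\epsilon-v_0-P(\epsilon)}_0\le C\abs\epsilon^{N-1+\eta}\qquad(\abs\epsilon\le\epsilon_0).
\]
In particular $P(0)=0$, and we let $v_0^{(k)}$ be the coefficient of $\epsilon^k$ in $P$. These coefficients do not depend on $\eta$, because two polynomials of degree at most $N-1$ that differ by $o(\abs\epsilon^{N-1})$ are equal. They are measurable, essentially bounded and annihilated by $\xi$ because they lie in $\cV_0$. This proves part 3, and with it Theorem \ref{thm:main}.\qed

\section{Two examples concerning the hypotheses}\label{sec:examples}

In both examples the operators do not depend on $\omega$. We write $\ell^1(w)$ for the space of sequences $(x_n)_{n\ge0}$ with norm $\sum_nw(n)\abs{x_n}$, and $e_n$ for the coordinate vectors.

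\begin{example}[Neither half of (KL) can be omitted]\label{ex:KL}
Let $E_j=\ell^1$ for $j<N$, let $E_N=\ell^1((1+n)^N)$, and let $\xi(x)=x_0$. Put
\[
A_0x=x_0e_0,\qquad A_\epsilon x=x_0e_0+x_me_m\quad\text{for }\epsilon\ne0,\text{ where }m=\lceil1/\abs\epsilon\rceil.
\]
These are $\xi$-Markov projections of norm $1$ on every $E_j$. The operator $A_0$ vanishes on $\ker\xi$, and $\norm{A_\epsilon-A_0}_{L(E_N,\ell^1)}\le\abs\epsilon^N$. Thus (QR0), (QR1), (QR4) and (QR5) hold, with $Q_k=0$.

If $N\ge2$, then $E_1=E_0$, so (QR2) and (QR3) hold with $M=1$ and $\alpha=1/2$. Only the second half of (KL) fails. If $N=1$, they hold with $M=2$ and $\alpha=1$, and only the first half fails.

In either case, for $\epsilon\ne0$ every vector $e_0+ce_m$ is a normalised fixed point of $A_\epsilon$. So both mixing and uniqueness fail.
\end{example}

The usual recursion for the coefficients $v_0^{(k)}$ inverts $1-\bA_0$ on the intermediate spaces of the scale. The proof in \cite{CN} likewise uses a spectral gap on these spaces, which it infers from the gaps on $E_1$ and $E_N$. The next example shows that such a gap is not automatic. The proof above does not need one.

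\begin{example}[The intermediate spaces need not mix]
Let $\delta(n)$ be the distance from $n$ to $\{0,1,4,9,\dots\}$. Take $N=3$ and $E_j=\mathbb C\oplus\ell^1(w_j)$, where
\[
w_0=w_1=1,\qquad w_2(n)=2^{\delta(n)},\qquad w_3(n)=2^n.
\]
Let $\xi$ be the $\mathbb C$-coordinate, and let $A_\epsilon=1\oplus S$ for all $\epsilon$, where $(Sx)_n=x_{n+1}/2$. The norm of $S$ is at most $1/2$ on $\ell^1(w_1)$ and $\ell^1(w_3)$, and at most $1$ on $\ell^1(w_2)$. Hence (QR0)--(QR5) and (KL) hold, with $M=1$ and $\alpha=1/2$.

However, for $m>k$ both $e_{m^2}$ and $S^ke_{m^2}=2^{-k}e_{m^2-k}$ have norm $1$ in $\ell^1(w_2)$. So $S$ has spectral radius $1$ on that space, and $A_0$ is not $\xi$-mixing on $E_2$.
\end{example}

\end{document}
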